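\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{Def}{Definition}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Th}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Cor}[Def]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Def]{Remark}

\newcommand{\mC}{\mathbb{C}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mB}{\mathbb{B}}
\newcommand{\mK}{\mathbb{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\KKb}{KK^{\mathrm{ban}}}
\newcommand{\kkb}{kk^{\mathrm{ban}}}
\newcommand{\id}{\mathrm{id}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{\Large\MakeUppercase{There is no Kasparov product for Banach algebras}}
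\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Using a Banach space without the approximation property, we construct two cycles in Lafforgue's theory $\KKb$, over separable unital Banach algebras, whose composition on $K$-theory is induced by no cycle. Thus $\KKb$ admits no Kasparov product. It also fails split exactness and Bott periodicity in each variable, and the same example shows that locally convex Kasparov modules cannot be composed. We then prove that Cuntz's $kk$ is not the universal split exact, stable, diffotopy invariant functor on locally convex algebras, as expected by Grensing, and that split exact stable functors do satisfy excision if they are Morita invariant.
\end{abstract}

\section{Introduction}

This article is about Kasparov modules over Banach and locally convex algebras. We ask whether they can be composed, and whether they account for the bivariant $K$-theory of such algebras.

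For separable $C^*$-algebras both answers are positive. Two Kasparov modules have a product, which is again a Kasparov module (\cite{Ka}). The resulting category is universal for split exact, homotopy invariant, stable functors (\cite{Hi}, \cite{Cu87}). It also satisfies excision: the kernel of a surjection with a completely positive section is equivalent to the mapping cone (\cite{CS}). The product rests on quasicentral approximate units and excision on Stinespring's dilation. Neither tool is available for general topological algebras.

The modules themselves still make sense. For Banach algebras, Lafforgue used them to define the groups $\KKb(A,B)$, on which his work on the Baum--Connes conjecture is based (\cite{La}). These groups act on $K$-theory, but they come without a product (\cite[\S1.3]{LaICM}, \cite[\S6.1]{GJV}). Paravicini therefore constructed a second theory $\kkb$, by localisation, in which Lafforgue's classes can be multiplied (\cite{Pa14}). To our knowledge it has remained undecided whether $\KKb$ itself has a product.

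For locally convex algebras, Cuntz's theory $kk$ has a product, but it is defined by extensions of arbitrary length (\cite{Cu05}, \cite{CT}). Grensing introduced locally convex Kasparov modules, let them act on all split exact functors, and proved Bott periodicity for the stable ones (\cite{Gr}). He showed that products exist when the first factor is a $K$-theory class; for related results on discrete algebras see \cite{Bu}. He expected that products do not exist in general, and that the universal split exact stable functor differs from $kk$ (\cite[\S1, \S10]{Gr}). It had also been suggested in \cite{CMR} that quasihomomorphisms do not exhaust $kk$.

Our main result is that the product does not exist. We construct a separable unital Banach algebra $\cT$ and classes
\[ x\in\KKb(\cT\otimes\cT,\cT),\qquad y\in\KKb(\cT,\mC) \]
with $y_*x_*[1]=1$, and we prove that
\[ \KKb(\cT\otimes\cT,B)=0 \]
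for every $B$ with the approximation property, in particular for $B=\mC$ (Theorems \ref{vanishing} and \ref{noproduct}). Every cycle is in fact a compact perturbation of a degenerate one, so the choice of equivalence relation plays no role. The product can fail even when the second factor is the Dirac operator on $\mR^2$. We deduce that $\KKb$ is neither Bott periodic nor split exact, in either variable (Corollaries \ref{nobott} and \ref{nosplit}). The same example shows that locally convex Kasparov modules have no products, even after stabilising the target (Theorem \ref{noquasi}).

The idea is as follows. By Grothendieck's criterion, a Banach space $X$ without the approximation property carries a tensor $\sum\xi_j\otimes x_j$ which has trace one but is zero as an operator. We take for $\cT$ the Toeplitz algebra of $X$, and for $y$ the analogue of Pimsner's Fock module (\cite{Pi}). In a representation of $\cT$, averaging over this tensor fixes the identity and annihilates the compact operators. It therefore turns commutation modulo compact operators into exact commutation. The outcome resembles the theorem of Johnson and Parrott on von Neumann algebras (\cite{JP}), but here the algebra is separable.

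The second question survives the first, for $kk$ might still be generated by compositions of modules. We show that it is not. There is a split exact, diffotopy invariant functor, stable for all Schatten ideals and for the smooth compact operators, which does not satisfy excision (Theorem \ref{noexcision}). This confirms Grensing's second expectation. Finally, we show that excision is restored by Morita invariance (Theorem \ref{excision}). Here we follow the argument of Cuntz and Skandalis, with an algebraic dilation in the spirit of \cite{Ze} in place of Stinespring's.

\section{Preliminaries}

The symbol $\otimes$ denotes the completed projective tensor product. A locally convex algebra is complete and has jointly continuous multiplication. Homomorphisms are continuous, and $B^+$ is the unitization of $B$. We write $\cZ$ for the smooth functions on $[0,1]$ whose derivatives all vanish at the endpoints, $\cC\subset\cZ$ for those which vanish at $1$, and $\cS\subset\cC$ for those which also vanish at $0$. We abbreviate $\cS\otimes B$ to $\cS B$, and so on. The Schatten ideals are denoted $\cL^p$. The smooth compact operators are $\cK=s\otimes s$, where $s$ is the space of rapidly decreasing sequences.

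We use the terminology of \cite{Gr} for a functor $H$ from locally convex algebras to abelian groups. It is \emph{split exact} if it maps split extensions to exact sequences. For $J=M_2,\cK,\cL^p$, it is \emph{$J$-stable} if it inverts the maps $B\to B\otimes J$ given by an idempotent of rank one. We call $H$ \emph{stable} if it is $\cL^p$-stable for all $1\le p<\infty$; this implies $M_2$-stability.

A \emph{quasihomomorphism} from $A$ to $B$ is a pair of algebra maps $\alpha,\bar\alpha:A\to\hat B\supseteq B$ such that $\alpha(a)-\bar\alpha(a)$, $\alpha(a)b$ and $b\alpha(a)$ lie in $B$ and depend continuously on $a\in A$ and $b\in B$. Then
\[ D_\alpha:=\{(a,r)\in A\times\hat B\mid r-\alpha(a)\in B\}\cong A\oplus B \]
is an extension of $A$ by $B$ with two splittings. For split exact $H$, their difference induces $H(\alpha,\bar\alpha):H(A)\to H(B)$, naturally in the double split extension. Quasihomomorphisms can be tensored with any algebra. The locally convex Kasparov modules of \cite{Gr} act through quasihomomorphisms, and up to $2\times2$ matrices every quasihomomorphism comes from such a module.

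We shall use the following known results.

\begin{Th}\label{known}
Let $H$ be split exact.
\begin{enumerate}
\item If $H$ is $M_2$-stable, conjugation by an invertible continuous multiplier of $B$ induces the identity on $H(B)$ \textup{(\cite[\S3.2]{CT})}.
\item If $H$ is stable, it is diffotopy invariant \textup{(\cite[Theorem 4.2.1]{CT})}.
\item Let $H$ be stable, and let $(\beta,\bar\beta)$ be a quasihomomorphism from $\mC$ to $M_2(\cS^2)$ whose class generates $K_0(\cS^2)=\mZ$. Then $(\beta,\bar\beta)\otimes B$ induces an isomorphism $H(B)\to H(\cS^2B)$ for every $B$ \textup{(\cite[\S5.1, \S9.1]{Gr})}.
\end{enumerate}
\end{Th}

An extension $0\to I\to D\xrightarrow{\pi}Q\to0$ is \emph{semisplit} if $\pi$ has a continuous linear section. Its mapping cone is $C_\pi:=\{(d,f)\in D\times\cC Q\mid\pi(d)=f(0)\}$, and we write $\kappa:I\to C_\pi$ for the map $d\mapsto(d,0)$.

\begin{Def}
A functor $H$ satisfies excision if $H(\kappa)$ is invertible for every semisplit extension.
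\end{Def}

The map $\kappa$ is invertible in $kk^{\mathrm{alg}}$ (\cite[\S5]{Cu05}), hence also in the theories $kk^{\cL^p}$ of \cite{CT}. So every functor which factors through one of them satisfies excision.

\section{Banach Kasparov modules and the approximation property}

We recall the definitions of \cite[\S1.1, \S1.2]{La}. The algebra $B$ in the second variable is always a Banach algebra in which products span a dense subspace. A \emph{$B$-pair} $E$ consists of a left Banach $B$-module $E^<$, a right Banach $B$-module $E^>$, both nondegenerate, and a contractive $B$-bilinear bracket $E^<\times E^>\to B$. An operator $R$ on $E$ is a pair of bounded module maps, written $\eta\mapsto\eta R$ on $E^<$ and $v\mapsto Rv$ on $E^>$, with $\langle\eta R,v\rangle=\langle\eta,Rv\rangle$. The operators form a Banach algebra $\mB(E)$ for the maximum of the two norms. The ideal $\mK(E)$ of \emph{compact} operators is the closed span of the operators $|v\rangle\langle\eta|$ given by
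\[ w\mapsto v\langle\eta,w\rangle,\qquad \zeta\mapsto\langle\zeta,v\rangle\eta. \]
We write $\equiv$ for congruence modulo $\mK(E)$.

\begin{Def}
A Banach Kasparov $(A,B)$-module $(E,\phi,F)$ consists of a graded $B$-pair $E$, a bounded homomorphism $\phi$ from $A$ to the even part of $\mB(E)$, and an odd $F\in\mB(E)$ such that
\[ [F,\phi(a)]\equiv0,\qquad\phi(a)(1-F^2)\equiv0\qquad(a\in A). \]
It is degenerate if these operators vanish. A perturbation of it is a module $(E,\phi,F')$ with $\phi(a)F'\equiv\phi(a)F$ for all $a$.
\end{Def}

The group $\KKb(A,B)$ consists of the homotopy classes of these modules. It is contravariant in $A$, covariant in $B$ and homotopy invariant. Perturbations are homotopic, and degenerate modules represent zero. We have $\KKb(\mC,B)=K_0(B)$, and every class $z$ induces a map $z_*:K_0(A)\to K_0(B)$, naturally in $A$ and $B$. Lafforgue requires $\phi$ to be contractive. This holds for the classes we construct, while our vanishing results only need boundedness. For the variant in \cite{LaICM}, which uses single modules, one omits $E^<$ throughout.

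A Banach space has the \emph{approximation property} if its identity can be approximated by finite rank operators uniformly on compact sets. We fix a separable reflexive space $X$ without this property (\cite{En}). By Grothendieck's criterion (\cite[Theorem 1.e.4]{LT}), there are $x_j\in X$ and $\xi_j\in X^*$ with $\sum\|\xi_j\|\,\|x_j\|<\infty$ and
\begin{equation}\label{tensor}
\sum_j\xi_j(x_j)=1,\qquad\sum_j\xi_j(v)\,\xi(x_j)=0\quad(v\in X,\ \xi\in X^*).
\end{equation}

\begin{Lem}\label{kill}
Let $B$ and $W$ be Banach spaces, where $B$ has the approximation property. If $g:X\to B$ is bounded linear and $m:X^*\times B\to W$ is bounded bilinear, then $\sum_jm(\xi_j,g(x_j))=0$. The same holds with the roles of $(X,x_j)$ and $(X^*,\xi_j)$ exchanged.
\end{Lem}

\begin{proof}
For $\xi\in X^*$ we have $\sum_j\xi(x_j)\xi_j=0$ by \eqref{tensor}. This proves the claim when $g$ has finite rank. In general, rescale so that $x_j\to0$ and $\sum\|\xi_j\|<\infty$. Given $\varepsilon>0$, choose a finite rank operator $r$ on $B$ with $\|rg(x_j)-g(x_j)\|\le\varepsilon$ for all $j$. The sum vanishes for $rg$, so for $g$ it has norm at most $\varepsilon\|m\|\sum\|\xi_j\|$. Since $X$ is reflexive, the situation is symmetric in $X$ and $X^*$.
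\end{proof}

\begin{Prop}\label{average}
Let $B$ have the approximation property and let $E$ be a $B$-pair. For bounded linear maps $\sigma:X\to\mB(E)$ and $\tau:X^*\to\mB(E)$, the map
\[ \Lambda:\mB(E)\to\mB(E),\qquad\Lambda(R):=\sum_j\tau(\xi_j)\,R\,\sigma(x_j) \]
is bounded and vanishes on $\mK(E)$.
\end{Prop}

\begin{proof}
The series converges absolutely, so $\Lambda$ is bounded and it suffices to take $R=|v\rangle\langle\eta|$. For $w\in E^>$ and $\zeta\in E^<$ we have
\[ \Lambda(R)w=\sum_j\bigl(\tau(\xi_j)v\bigr)\langle\eta,\sigma(x_j)w\rangle,\qquad
\zeta\Lambda(R)=\sum_j\langle\zeta,\tau(\xi_j)v\rangle\bigl(\eta\sigma(x_j)\bigr). \]
The brackets take values in $B$, so both sums vanish by Lemma \ref{kill}.
\end{proof}

\subsection{Example: The Fock element}

Let $\cF$ be the $\mC$-pair given by the $\ell^1$-sums
\[ \cF^<:=\bigoplus_{n\ge0}(X^*)^{\otimes n},\qquad\cF^>:=\bigoplus_{n\ge0}X^{\otimes n}. \]
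Different degrees are orthogonal, and $\langle\eta_1\otimes\dots\otimes\eta_n,v_1\otimes\dots\otimes v_n\rangle=\prod\eta_i(v_i)$. Let $e\in\mK(\cF)$ be the projection onto degree zero.

For $v\in X$, the operator $S_v$ inserts $v$ as the first factor on $\cF^>$ and contracts the first factor with $v$ on $\cF^<$. For $\xi\in X^*$, the operator $T_\xi$ contracts the first factor with $\xi$ on $\cF^>$ and inserts $\xi$ as the first factor on $\cF^<$. Contractions vanish in degree zero. Then $\|S_v\|\le\|v\|$, $\|T_\xi\|\le\|\xi\|$ and
\begin{equation}\label{relation}
T_\xi S_v=\xi(v)1.
\end{equation}

\begin{Def}
The Toeplitz algebra $\cT$ is the closed subalgebra of $\mB(\cF)$ generated by all $S_v$ and $T_\xi$.
\end{Def}

This algebra is separable and unital. Let $\alpha:\cT\to\mB(\cF)$ be the inclusion. Splitting off the last tensor factor gives $\cF=\mC\oplus(\cF^<\otimes X^*,\cF^>\otimes X)$, and hence a second contractive homomorphism $\bar\alpha(a):=0\oplus(a\otimes1)$. We have
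\[ (\alpha-\bar\alpha)(1)=e,\qquad(\alpha-\bar\alpha)(S_v)=S_ve,\qquad(\alpha-\bar\alpha)(T_\xi)=eT_\xi. \]
Thus $\alpha-\bar\alpha$ takes values in $\mK(\cF)$, and $(\alpha,\bar\alpha)$ is a quasihomomorphism from $\cT$ to $\mK(\cF)$ which maps $[1]$ to $[e]$. We define the \emph{Fock element} as
\[ y:=\Bigl[\cF\oplus\cF,\ \alpha\oplus\bar\alpha,\ \begin{pmatrix}0&1\\1&0\end{pmatrix}\Bigr]\in\KKb(\cT,\mC). \]
Tensoring the pair with $B$ gives a class $y_B\in\KKb(\cT\otimes B,B)$. Indeed, $k\otimes b$ is compact for $k\in\mK(\cF)$ and $b\in B$, because $|v\rangle\langle\eta|\otimes b_1b_2=|v\otimes b_1\rangle\langle\eta\otimes b_2|$. Let $j_B:B\to\cT\otimes B$ be the map $b\mapsto1\otimes b$.

\begin{Lem}\label{index}
We have $j_B^*(y_B)=[\id_B]$ in $\KKb(B,B)$. In particular $y_*[1]=1$.
\end{Lem}

\begin{proof}
The representation of $B$ is $(1\otimes b)\oplus((1-e)\otimes b)$. We perturb the operator so that it vanishes on the two summands of degree zero. The module then splits into the even summand $(B,\id_B,0)$, an odd summand with the zero representation, and a degenerate module.
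\end{proof}

\section{Products of Kasparov modules}

The relation \eqref{relation} makes the map $\Lambda$ unital. This allows us to average the operator of a Kasparov module without changing its class.

\begin{Prop}\label{commute}
Let $D$ be a Banach algebra and $h\in D$ a central element. Let $(E,\phi,F)$ be a Banach Kasparov $(\cT\otimes D,B)$-module, where $B$ has the approximation property. Then the odd operator
\[ F_h:=\sum_j\phi(T_{\xi_j}\otimes h)\,F\,\phi(S_{x_j}\otimes h) \]
satisfies $F_h\equiv\phi(1\otimes h^2)F$ and commutes with $\phi(1\otimes D)$.
\end{Prop}

\begin{proof}
Put $\sigma(v)=\phi(S_v\otimes h)$ and $\tau(\xi)=\phi(T_\xi\otimes h)$, so that $F_h=\Lambda(F)$. By \eqref{tensor} and \eqref{relation} we have $\Lambda(1)=\phi(1\otimes h^2)$. Hence
\[ F_h-\phi(1\otimes h^2)F=\sum_j\tau(\xi_j)[F,\sigma(x_j)], \]
which is an absolutely convergent sum of compact operators. For $d\in D$, the operator $\phi(1\otimes d)$ commutes with the ranges of $\sigma$ and $\tau$. Therefore
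\[ [F_h,\phi(1\otimes d)]=\Lambda\bigl([F,\phi(1\otimes d)]\bigr)=0 \]
by Proposition \ref{average}.
\end{proof}

\begin{Th}\label{vanishing}
Let $B$ have the approximation property, and let $(E,\phi,F)$ be a Banach Kasparov $(\cT\otimes\cT,B)$-module. Then there is an odd $F'\in\mB(E)$ with
\[ F'\equiv\phi(1)F,\qquad F'^2=\phi(1),\qquad[F',\phi(a)]=0\quad(a\in\cT\otimes\cT). \]
Thus the module is a perturbation of a degenerate one, and $\KKb(\cT\otimes\cT,B)=0$.
\end{Th}

\begin{proof}
Let $F'$ be the operator of Proposition \ref{commute} for $D=\cT$ and $h=1$. Then $F'\equiv\phi(1)F$ and $\phi(1)F'=F'$, and $F'$ commutes with $\phi(1\otimes\cT)$.

We now average over the second factor. If $k\in\mK(E)$ commutes with $\phi(1\otimes\cT)$, then \eqref{tensor}, \eqref{relation} and Proposition \ref{average} give
\[ \phi(1)k=\sum_j\phi(1\otimes T_{\xi_j})\,k\,\phi(1\otimes S_{x_j})=0. \]
The operators $[F',\phi(a\otimes1)]$ for $a\in\cT$, and $\phi(1)-F'^2$, are compact and commute with $\phi(1\otimes\cT)$. They are unchanged by left multiplication with $\phi(1)$, so they vanish.
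\end{proof}

\begin{Th}\label{noproduct}
Let $x:=y_\cT\in\KKb(\cT\otimes\cT,\cT)$, and let $y\in\KKb(\cT,\mC)$ be the Fock element. Then no class in $\KKb(\cT\otimes\cT,\mC)$ induces the map $y_*\circ x_*$ on $K$-theory.

Moreover, there is no family of maps
\[ \KKb(A,B)\times\KKb(B,C)\to\KKb(A,C),\qquad(u,v)\mapsto u\cdot v, \]
defined for separable unital Banach algebras, which satisfies $[\id_B]\cdot v=v$ and $f^*(u\cdot v)=f^*(u)\cdot v$ for all homomorphisms $f$.
\end{Th}

\begin{proof}
By Lemma \ref{index} we have $x_*[1]=[1]$ and $y_*[1]=1$. By Theorem \ref{vanishing}, the group $\KKb(\cT\otimes\cT,\mC)$ is zero. This proves the first claim. Given a family as in the second, we would obtain
\[ y=[\id_\cT]\cdot y=j_\cT^*(x)\cdot y=j_\cT^*(x\cdot y)=0. \qedhere \]
\end{proof}

\begin{Rem}
For $B=\mC$, Lafforgue's compact operators are limits of finite rank operators. Admitting all compact operators on a Banach space $E$ does not help. Choose $X$ reflexive and without the compact approximation property (\cite[\S1.g]{LT}). By the Hahn--Banach theorem, we may then require in \eqref{tensor} that $\sum\xi_j(rx_j)=0$ for all compact operators $r$ on $X$. If $k$ is compact on $E$, $w\in E$ and $\zeta\in E^*$, then $\zeta(\tau(\xi)k\sigma(v)w)=\xi(rv)$ for such an $r$. Hence $\Lambda(k)=0$, and the proofs above apply.
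\end{Rem}

\subsection{Bott periodicity}

The second copy of $\cT$ can be replaced by a commutative $C^*$-algebra.

\begin{Th}\label{suspension}
Let $D=C_0(\mR^n)$ with $n\ge1$. Then the restriction map
\[ j_D^*:\KKb(\cT\otimes D,\mC)\to\KKb(D,\mC) \]
is zero.
\end{Th}

\begin{proof}
Let $(E,\phi,F)$ be a module and put $\psi:=\phi\circ j_D$. Choose $h\in D$ equal to $1$ on the unit ball. By Proposition \ref{commute}, the operator $F_h$ commutes with $\psi(D)$, and
\[ k:=\psi(h^4)-F_h^2 \]
is an even compact operator commuting with $F_h$ and $\psi(D)$.

The spectrum of $k$ in $\mB(E)$ is the union of its spectra on $E^<$ and $E^>$, so it accumulates at most at $0$. Let $q\in\mK(E)$ be the Riesz idempotent for the spectral values of modulus at least $\frac12$. It has finite rank on $E^<$ and on $E^>$, and it commutes with $F_h$ and $\psi(D)$. The kernel of the homomorphism $d\mapsto\psi(d)q$ is thus a closed ideal of finite codimension in $D$. It consists of the functions vanishing on a finite set. Let $U$ be an open ball inside the unit ball which avoids this set.

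The operator $k_0:=k(1-q)$ has spectral radius at most $\frac12$, so we may define
\[ F':=F_h(1-k_0)^{-1/2}. \]
This operator commutes with $\psi(D)$, and $F'\equiv F_h$. For $d\in C_0(U)$ we have $dh=d$ and $\psi(d)q=0$. Hence $\psi(d)F'\equiv\psi(d)F$ and
\[ \psi(d)F'^2=\psi(d)(1-k)(1-k_0)^{-1}=\psi(d). \]
So the restriction of $(E,\psi,F)$ to $C_0(U)$ is a perturbation of a degenerate module. The inclusion $C_0(U)\to D$ is a homotopy equivalence, and the claim follows.
\end{proof}

In particular, for $D=C_0(\mR^2)$ the class $y_D$ has no product with the Dirac class in $\KKb(D,\mC)$. By Lemma \ref{index}, such a product would restrict to the Dirac class, which is nonzero on the Bott element.

\begin{Cor}\label{nobott}
On the category of separable Banach algebras $A$, the functor $\KKb(A,\mC)$ is naturally isomorphic neither to $\KKb(C_0(\mR^2,A),\mC)$ nor to $\KKb(A,C_0(\mR^2))$.
\end{Cor}

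\begin{proof}
Put $D=C_0(\mR^2)$. The unit map $\mC\to\cT$ induces a nonzero map on $\KKb(\,\cdot\,,\mC)$ by Lemma \ref{index}. It induces zero on $\KKb(C_0(\mR^2,\,\cdot\,),\mC)$ by Theorem \ref{suspension}, because $D\to C_0(\mR^2,\cT)$ factors through $j_D$.

The map $j_D$ induces zero on $\KKb(\,\cdot\,,\mC)$. On $\KKb(\,\cdot\,,D)$ it maps $y_D$ to $[\id_D]$, which is nonzero since $K_0(D)\ne0$.
\end{proof}

\subsection{Quasihomomorphisms and split exactness}

Write $\mK:=\mK(\cF)$. The Fock element gives two composable quasihomomorphisms, $(\alpha,\bar\alpha)\otimes\cT$ and $\mK\otimes(\alpha,\bar\alpha)$, which lead from $\cT\otimes\cT$ to $\mK\otimes\cT$ and then to $\mK\otimes\mK$. On $K_0$ they act by
\begin{equation}\label{composite}
[1\otimes1]\mapsto[e\otimes1]\mapsto[e\otimes e].
\end{equation}
In the sense of \cite[\S8]{Gr}, a product for a class of split exact functors is a single quasihomomorphism which induces the composite map under each functor of the class.

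Call a Banach algebra $C$ \emph{elementary} if it has an idempotent $e\ne0$ such that $eCe=\mC e$ and $CeC$ spans a dense subspace. Examples are $\mK$, $M_n$, $\cL^p$ and tensor products of elementary algebras. Such an algebra acts by compact operators on the $\mC$-pair $E_C:=(eC,Ce)$. The idempotent $e$ has rank one on $Ce$, so its class is nonzero in $K_0(\mK(E_C))$, and hence in $K_0(C)$.

\begin{Th}\label{noquasi}
No quasihomomorphism from $\cT\otimes\cT$ to an elementary algebra $(C,e)$ maps $[1]$ to $[e]\in K_0(C)$. Hence the two quasihomomorphisms above have no product for any class containing $K_0$ or $K_0(\,\cdot\,\otimes\cL^p)$, even if the target is tensored with a further elementary algebra.
\end{Th}

\begin{proof}
Let $(\gamma,\bar\gamma)$ be a quasihomomorphism from $\cT\otimes\cT$ to $C$. Multiplication defines two bounded representations on $E_C$ with compact difference, which we again denote $\gamma$ and $\bar\gamma$. We apply Theorem \ref{vanishing} to $E_C\oplus E_C$, with the representation $\gamma\oplus\bar\gamma$ and the flip. The entries $v,w$ of $F'$ satisfy
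\[ wv=\gamma(1),\qquad vw=\bar\gamma(1),\qquad v\equiv w\equiv\gamma(1). \]
So $(1,v)$ and $(1,w)$ implement an equivalence between the idempotents $(1,\gamma(1))$ and $(1,\bar\gamma(1))$ in the associated extension of $\cT\otimes\cT$ by $\mK(E_C)$. Thus the image of $[1]$ in $K_0(\mK(E_C))$ is zero, whereas that of $[e]$ is not.

The last assertion follows from \eqref{composite}, since $K_0(\,\cdot\,\otimes\cL^p)=K_0$ on Banach algebras.
\end{proof}

\begin{Cor}\label{nosplit}
The functors $\KKb(\,\cdot\,,\mC)$ and $\KKb(\cT\otimes\cT,\,\cdot\,)$ are not split exact.
\end{Cor}

\begin{proof}
Let $\lambda,\bar\lambda$ be the two splittings of $0\to\mK\to D_\alpha\to\cT\to0$, where $D_\alpha\subset\cT\times\mB(\cF)$ has the maximum norm. Then $[\lambda(1)]-[\bar\lambda(1)]=[e]$, which is nonzero in $K_0(D_\alpha)$.

Tensoring the Fock module with the pair $\cF$ gives a class $z\in\KKb(\mK\otimes\cT,\mC)$ with $z_*[e\otimes1]=1$. If $z$ extended to $z'\in\KKb(D_\alpha\otimes\cT,\mC)$, then $(\lambda\otimes\id)^*z'-(\bar\lambda\otimes\id)^*z'$ would map $[1]$ to $1$. This contradicts Theorem \ref{vanishing}.

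For the second variable, the class $\lambda_*x-\bar\lambda_*x\in\KKb(\cT\otimes\cT,D_\alpha)$ maps $[1]$ to $[e]$, so it is nonzero. Its image in $\KKb(\cT\otimes\cT,\cT)$ is zero. But $\mK$ is Morita equivalent to $\mC$ through $\cF$, and $\KKb$ is Morita invariant in the second variable (\cite{Pa09}). Hence $\KKb(\cT\otimes\cT,\mK)=0$.
\end{proof}

\section{Split exact stable functors and excision}

We now turn to locally convex algebras. The universal split exact stable functor has a product by construction (see \cite[\S10]{Gr} and \cite{Gr13}), and the question is whether it is $kk$.

\subsection{A functor which does not factor through $kk$}

The ideals $\cL^p$ and $\cK$ act on Hilbert space. We separate the part of an algebra which is visible there from the part which is not.

\begin{Def}
A continuous linear functional $f$ on a locally convex algebra $B$ is Hilbertian if there are a Hilbert space $\mathcal H$ and continuous linear maps $u:B\to\mathcal H^*$ and $v:B\to\mathcal H$ with $f(ab)=\langle u(a),v(b)\rangle$. We write $N(B)$ for the common kernel of all Hilbertian functionals, and $\overline B:=B/N(B)$.
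\end{Def}

\begin{Lem}\label{radical}
\begin{enumerate}
\item $N(B)$ is an ideal, every homomorphism $B\to B'$ maps $N(B)$ into $N(B')$, and $N(M_2(B))=M_2(N(B))$.
\item Let $\theta:B_1\to B_2$ be a homomorphism. Suppose that $B_2$ acts on $B_1$ by multipliers, continuously, with $\theta(a)\cdot b=ab=a\cdot\theta(b)$ for $a,b\in B_1$. Then the kernel of $\overline{B_1}\to\overline{B_2}$ is nilpotent.
\end{enumerate}
\end{Lem}

\begin{proof}
Hilbertian functionals are preserved by sums, by composition with homomorphisms, and by composition with multiplication by a continuous multiplier on either side. A functional on $M_2(B)$ is Hilbertian if and only if its four entries are. This proves the first part.

For the second, let $f$ be Hilbertian on $B_1$ and let $a,b\in B_1$. The functional $g(c):=f(a\cdot c\cdot b)$ on $B_2$ is Hilbertian, since $g(cc')=\langle u(a\cdot c),v(c'\cdot b)\rangle$. If $\theta(d)\in N(B_2)$, we get $f(adb)=g(\theta(d))=0$. So the kernel has cube zero.
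\end{proof}

We use Weibel's homotopy $K$-theory $KH_n$ of rings (\cite{We}). It is $M_2$-stable, has long exact sequences for all extensions of rings, and vanishes on nilpotent rings. Its use for algebras stabilised by operator ideals follows \cite{CoT}. Define
\[ G_n(B):=KH_n(B\otimes\cL^1),\qquad H_n(B):=KH_n\bigl(\overline{B\otimes\cL^1}\bigr). \]

\begin{Prop}\label{functors}
The functors $G_n$ and $H_n$ are split exact, stable, $\cK$-stable and diffotopy invariant. Replacing $\cL^1$ by $\cL^p$, $p<\infty$, does not change them.
\end{Prop}

\begin{proof}
Let $\Phi(B)$ denote either $KH_n(B)$ or $KH_n(\overline B)$. It is $M_2$-stable by Lemma \ref{radical}. Let $0\to I\to D\to Q\to0$ be a split extension. By functoriality of $N$, the map $\overline D\to\overline Q$ is a split surjection whose kernel is the image of $\overline I$. By Lemma \ref{radical}, $\overline I$ is a nilpotent extension of this image. Hence $\Phi$ is split exact.

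Let $p\le q\le2p$, and consider $\theta:B_1=B\otimes\cL^p\to B_2=B\otimes\cL^q$. The hypothesis of the second part of Lemma \ref{radical} holds, and it also shows that $\ker\theta$ has square zero. The image of $\theta$ is an ideal, which contains all products by H\"older's inequality. So $\theta$ and $\overline{B_1}\to\overline{B_2}$ have nilpotent kernels, and their images are ideals with nilpotent quotients. Thus $\Phi(\theta)$ is invertible, and by iteration
\begin{equation}\label{holder}
\Phi(B\otimes\cL^1)\cong\Phi(B\otimes\cL^p)\qquad(p<\infty).
\end{equation}

Next let $M=V\otimes V$ with $V=\ell^2$ or $V=s$, so that $M=\cL^1$ or $M=\cK$. Let $e\in M$ be the first matrix unit, and consider
\[ i:\cL^1\to\cL^1\otimes M,\quad a\mapsto a\otimes e,\qquad m:\cL^1\otimes M\to\cL^1(\ell^2(\mathbb N^2))\cong\cL^1. \]
We claim that they induce mutually inverse maps under $\Phi(B\otimes\,\cdot\,)$, for every $B$. We have $mi(a)=waw^*$ for an isometry $w$. The unitary
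\[ \begin{pmatrix}w&1-ww^*\\0&w^*\end{pmatrix} \]
conjugates $a\oplus0$ to $waw^*\oplus0$, so $mi$ induces the identity by Theorem \ref{known}. The flip of $V\otimes V$ is an invertible multiplier of $M\otimes M$ which conjugates $b\otimes e$ to $e\otimes b$. Therefore
\[ im:a\otimes b\mapsto(m\otimes\id)(a\otimes b\otimes e) \]
induces the same map as $a\otimes b\mapsto(m\otimes\id)(a\otimes e\otimes b)=mi(a)\otimes b$, which is the identity.

So $G_n$ and $H_n$ are $\cL^1$-stable and $\cK$-stable. They are $\cL^p$-stable by \eqref{holder} applied to $B\otimes\cL^1$, and diffotopy invariant by Theorem \ref{known}.
\end{proof}

Let $Q:=\ell^3\otimes\ell^{3/2}$ be the Banach algebra of nuclear operators on $\ell^3$. Let $TQ$ be the Fr\'echet tensor algebra of all $(a_n)\in\prod_{n\ge1}Q^{\otimes n}$ with $\sum r^n\|a_n\|<\infty$ for every $r>0$. Multiplication defines a semisplit extension
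\[ 0\to JQ\to TQ\xrightarrow{\pi}Q\to0. \]
Scaling $a_n$ by $t^n$ shows that $TQ$ is smoothly contractible, so $G_n(TQ)=0$ for all $n$.

\begin{Th}\label{noexcision}
For this extension, $H_{-1}(JQ)\ne0$ and $H_{-1}(C_\pi)=0$. Hence the split exact, stable, $\cK$-stable, diffotopy invariant functor $H_{-1}$ does not satisfy excision. In particular, neither $kk^{\mathrm{alg}}$ nor $kk^{\cL^p}$ is universal for split exact, diffotopy invariant functors with the corresponding stability.
\end{Th}

\begin{proof}
We first show that $N(TQ\otimes\cL^1)=0$. An element of $TQ\otimes\cL^1$ is determined by its components in the spaces $Q^{\otimes n}\otimes\cL^1$. Each of these is a tensor product of copies of $\ell^3$, $\ell^{3/2}$ and $\ell^2$, on which the products of coordinate projections converge strongly to the identity. So points are separated by the functionals
\[ f=g_1\otimes\dots\otimes g_n\otimes\omega_{il}, \]
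where $g_k\in Q^*$ and $\omega_{il}$ is a matrix entry on $\cL^1$. They are Hilbertian, because
\[ f(ab)=\sum_{0<k<n}\ \sum_{m}(g_1\otimes\dots\otimes g_k\otimes\omega_{im})(a)\,(g_{k+1}\otimes\dots\otimes g_n\otimes\omega_{ml})(b), \]
and taking a row or a column is a bounded map $\cL^1\to\ell^2$.

By functoriality, $N$ also vanishes on the subalgebra $JQ\otimes\cL^1$. The long exact sequence for $KH$ and \eqref{holder} now give
\[ H_{-1}(JQ)=G_{-1}(JQ)\cong G_0(Q)\cong KH_0(Q\otimes\cL^2). \]
The ring $Q\otimes\cL^2$ is $K_0$-regular (\cite{CT}), so the last group is $K_0(Q\otimes\cL^2)$ (\cite[Proposition 1.5]{We}). It is nonzero since $Q\otimes\cL^2$ is elementary.

Next put $R:=\cS\otimes\cL^1$, and let $f$ be a Hilbertian functional on $R\otimes Q$. For $r,r'\in R$, $v,v_0\in\ell^3$ and $\xi,\xi_0\in\ell^{3/2}$ we have
\[ f\bigl((r\otimes v_0\otimes\xi)(r'\otimes v\otimes\xi_0)\bigr)=\xi(v)\,f(rr'\otimes v_0\otimes\xi_0). \]
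If the last factor were nonzero, the duality between $\ell^{3/2}$ and $\ell^3$ would factor through a Hilbert space. Then $\ell^3$ would be isomorphic to a Hilbert space, which is false. Products span a dense subspace of $R$, so $f=0$. Thus $N(\cS Q\otimes\cL^1)=\cS Q\otimes\cL^1$.

Finally, tensor the semisplit extension $0\to\cS Q\to C_\pi\to TQ\to0$ with $\cL^1$. By functoriality, $N(C_\pi\otimes\cL^1)$ contains the ideal and maps to zero in the quotient. Hence $\overline{C_\pi\otimes\cL^1}=TQ\otimes\cL^1$, and $H_{-1}(C_\pi)=G_{-1}(TQ)=0$.
\end{proof}

\begin{Cor}\label{nogeneration}
The inverse of $\kappa:JQ\to C_\pi$ in $kk^{\mathrm{alg}}$ is not a sum of compositions of homomorphisms, quasihomomorphisms and inverses of stabilisation maps.
\end{Cor}

\begin{proof}
Such an expression $\eta$ induces maps under $G:=G_{-1}$ and $H:=H_{-1}$, and these commute with the natural transformation $\nu:G\to H$. The functor $G$ is half exact, diffotopy invariant and $\cK$-stable, so it extends to $kk^{\mathrm{alg}}$ (\cite{Cu05}). If $\eta$ were inverse to $\kappa$, we would get
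\[ \nu_{JQ}=\nu_{JQ}\,G(\eta)\,G(\kappa)=H(\eta)\,\nu_{C_\pi}\,G(\kappa)=0. \]
But $\nu_{JQ}$ is an isomorphism of nonzero groups.
\end{proof}

\subsection{Morita invariance and excision}

The algebra $Q$ above is Morita equivalent to $\mC$, but its module $\ell^3$ is not a Hilbert space. We show that excision holds once such equivalences are inverted.

\begin{Def}
An idempotent $p$ in a locally convex algebra $L$ is full if the multiplication $Lp\otimes pL\to L$ has a continuous linear section. A functor is Morita invariant if it inverts $pLp\to L$ for every full idempotent $p$.
\end{Def}

For Banach algebras this is a special case of the invariance built into $\kkb$ (\cite{Pa14}); compare also \cite{Cu98} for periodic cyclic homology. For the rest of this section, $H$ is split exact, stable and Morita invariant.

Let $\cE:0\to I\to D\xrightarrow{\pi}Q\to0$ be any semisplit extension, with a continuous linear section $\sigma$. Extend $\pi$ and $\sigma$ to the unitizations by $1\mapsto1$. We equip $M:=Q^+\otimes D^+\otimes Q^+$ with the associative product
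\[ (a\otimes d\otimes b)(a'\otimes d'\otimes b'):=a\otimes d\,\sigma(ba')\,d'\otimes b'. \]
The algebra $Q^+$ acts by multipliers on the outer factors, and we let $R:=M\rtimes Q^+$. The idempotent $p:=1\otimes1\otimes1$ satisfies $pMp=1\otimes D^+\otimes1\cong D^+$ and $pap=\sigma(a)$ for $a\in Q$. This is our dilation of $\sigma$.

The map $\mu:M\to Q^+$, $a\otimes d\otimes b\mapsto a\pi(d)b$, is a homomorphism of algebras and of $Q$-bimodules, with $\mu(p)=1$. Its kernel $L$ is a complemented ideal of $R$ which contains $[p,a]$ for all $a\in Q$. Let $\iota:I\to L$ be the inclusion of $I=pLp$.

\begin{Lem}\label{corner}
For every locally convex algebra $B$, the map $H(B\otimes I)\to H(B\otimes L)$ is invertible.
\end{Lem}

\begin{proof}
Put $L':=L+\mC p$ and $q:=1-p$. The multiplication $Mp\otimes pM\to M$ has the section
\[ \gamma(a\otimes d\otimes b):=(a\otimes d\otimes1)\otimes(1\otimes1\otimes b). \]
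Since $qMp$ and $pMq$ lie in $L$, the map
\[ m\mapsto mp\otimes p+p\otimes pmq+q\,\gamma(m)\,q \]
is a section of $L'p\otimes pL'\to L'$. Here $q$ acts on the left of the first factor and on the right of the second. So $1\otimes p$ is full in $B^+\otimes L'$, and $H(B^+\otimes I^+)\to H(B^+\otimes L')$ is invertible. By split exactness, the map in question is a direct summand of this one.
\end{proof}

Choose a unitary $z\in\cZ$ with $z(0)=z(1)=1$ and winding number one. The element $u:=1+(z-1)p\in\cZ R$ is invertible, and
\[ uau^{-1}-a=(z-1)[p,a]u^{-1}\in\cS L\qquad(a\in Q). \]
Hence $a\mapsto(uau^{-1},a)$ is a quasihomomorphism from $Q$ to $\cS L$. Composing the induced map with $H(\cS\iota)^{-1}$, we obtain
\[ \delta_\cE:H(Q)\to H(\cS I). \]

\begin{Lem}\label{boundary}
The map $\delta_\cE$ does not depend on $\sigma$ and is natural for morphisms of semisplit extensions. For the cone extension $0\to\cS Q\to\cC Q\to Q\to0$ it is an isomorphism $\beta_Q:H(Q)\to H(\cS^2Q)$.
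\end{Lem}

\begin{proof}
The construction is natural for morphisms which commute with the chosen sections. A smooth convex combination of two sections is a section of
\[ 0\to\cZ I\to\{f\in\cZ D\mid\pi f\text{ is constant}\}\to Q\to0. \]
Evaluating at the endpoints and using diffotopy invariance shows that $\delta_\cE$ is independent of $\sigma$. An arbitrary morphism of extensions factors through the pullback along the map of quotients, and each of the two factors commutes with suitable sections. This gives naturality.

For the cone extension, take $\sigma(a)=\cos^2(\vartheta)\,a$, where $\vartheta\in\cZ$ increases from $0$ to $\pi/2$. Let
\[ r:=\begin{pmatrix}\cos^2\vartheta&\cos\vartheta\sin\vartheta\\\cos\vartheta\sin\vartheta&\sin^2\vartheta\end{pmatrix}. \]
Define $\rho:R\to M_2(\cZ Q^+)$ by $\rho(1)=1$, $\rho(a)=ra$ for $a\in Q$, and
\[ \rho(a\otimes d\otimes b)=\rho(a)\,de_{11}\,\rho(b). \]
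This is a homomorphism, since $e_{11}\rho(a)e_{11}=\sigma(a)e_{11}$ for $a\in Q^+$.

Let $\chi:Q^+\to\mC$ be the augmentation, and let $m\in M$. Then $\rho(m)$ equals $\mu(m)e_{11}$ at $0$, and it equals $\chi(\mu(m))e_{11}$ both at $1$ and modulo $Q$. Hence $\rho(L)\subseteq M_2(\cS Q)$. Moreover, $\rho\iota$ is the corner embedding and $\rho(p)=e_{11}$. So $\delta_\cE$ is induced by the quasihomomorphism
\[ (u_0ru_0^{-1},r)\otimes Q,\qquad u_0=\mathrm{diag}(z,1), \]
where $z$ and $\vartheta$ depend on different variables. The first idempotent projects onto the line through $(z\cos\vartheta,\sin\vartheta)$, and these lines cover $\mC P^1$ with degree $\pm1$. The second does not depend on $z$. Their difference therefore generates $K_0(\cS^2)$, and Theorem \ref{known} applies.
\end{proof}

\begin{Th}\label{excision}
Every split exact, stable, Morita invariant functor on locally convex algebras satisfies excision.
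\end{Th}

\begin{proof}
Consider the extension
\[ \cE':0\to\cS I\to\cC D\to C_\pi\to0,\qquad g\mapsto(g(0),\pi g). \]
Choose $\lambda\in\cZ$ increasing from $0$ to $1$. Then $(d,f)\mapsto\sigma f+(1-\lambda)(d-\sigma\pi d)$ is a continuous linear section. The inclusion $\cC I\to\cC D$ maps the cone extension of $I$ to $\cE'$, inducing $\kappa$ on the quotients. By Lemma \ref{boundary},
\[ \delta_{\cE'}\circ H(\kappa)=\beta_I, \]
so $H(\kappa)$ is injective.

Define a homomorphism $\cC D\to\cC C_\pi$ by sending $g$ to the path
\[ t\mapsto\Bigl(g(\lambda(t)),\ t'\mapsto\pi g\bigl(1-(1-\lambda(t))(1-\lambda(t'))\bigr)\Bigr). \]
It maps $\cE'$ to the cone extension of $C_\pi$. It induces $g\mapsto\kappa\circ g\circ\lambda$ on the ideals and $(d,f)\mapsto(d,f\circ\lambda)$ on the quotients. Reparametrisation by $\lambda$ is diffotopic to the identity, so
\[ H(\cS^2\kappa)\circ\delta_{\cE'}=\beta_{C_\pi}. \]
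Thus $H(\cS^2\kappa)$ is surjective. Since $\beta$ is a natural isomorphism, so is $H(\kappa)$.
\end{proof}

\section{Applications}

We close with two consequences and with the limits of the method.

\begin{enumerate}
\item Paravicini's transformation $\KKb\to\kkb$ (\cite{Pa14}) is not surjective, even rationally. By Lemma \ref{index}, the product of the images of $x$ and $y$ is a left inverse of the unit map $\mC\to\cT\otimes\cT$ in $\kkb$. So $\kkb(\cT\otimes\cT,B)$ contains $\kkb(\mC,B)=K_0(B)$ as a direct summand. In contrast, $\KKb(\cT\otimes\cT,B)=0$ whenever $B$ has the approximation property.

\item For no locally compact group $G$ does the equivariant theory $\KKb_G$ have a product which is defined for all $G$-Banach algebras and is compatible with the action on the $K$-theory of the underlying algebras. To see this, give $x$ and $y$ the trivial action, forget the action on their product, and apply Theorem \ref{noproduct}.

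\item Our counterexamples depend on the geometry of Banach spaces. The algebra $\cT$ itself fails the approximation property, as Theorem \ref{vanishing} and $x\ne0$ show. We do not decide whether products exist when the first algebra has the bounded approximation property, for example for $L^1(G)$, nor whether $\KKb_G(\mC,\mC)$ is a ring. Likewise, Theorem \ref{noexcision} leaves open whether split exact stable functors satisfy excision on nuclear Fr\'echet algebras.
\end{enumerate}

\end{document}
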